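\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\law}{\xrightarrow{\ \mathcal{L}\ }}
\newtheorem{thm}{Theorem}[section]
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{rem}[thm]{Remark}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of Universality for $\beta$-Matrix Models\\ in the Multi-Cut Regime}
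\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of Bekerman's universality theorems for multi-cut $\beta$-matrix models, in the bulk and at the edges. A fixed change of variable on each cut turns the model into a product of Gaussian ensembles with a weight. One Jacobian identity for the Gaussian ensemble shows that this weight is uniformly integrable and asymptotically independent of the local statistics. The discrete Gaussian law of the filling fractions follows from the same argument.
\end{abstract}

\section{Introduction}

This paper concerns the local behaviour of a log-gas whose equilibrium measure is supported on several intervals. For the Gaussian potential and any $\beta>0$, the local limits were found by B.~Valk\'o and B.~Vir\'ag \cite{VV} in the bulk and by J.~Ram\'irez, B.~Rider and B.~Vir\'ag \cite{RRV} at the edge. Universality for one-cut potentials has been obtained by dynamical methods \cite{BEYI,BEYII,EY}, by approximate transport maps \cite{BFG} and, recently, from the loop equations \cite{BH}. With several cuts, M.~Shcherbina \cite{ShII} proved universality of the bulk correlation functions, and F.~Bekerman \cite{Bek} proved it for individual gaps and at the edges.

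The proof in \cite{Bek} builds an approximate transport to a model whose cuts do not interact. This involves inverting a multi-cut singular integral operator, using higher loop equations and estimating a flow in dimension $N$. The proof then appeals to the one-cut theorem of \cite{BFG}, to the regularity of the equilibrium measure in the filling fractions \cite{BGK}, and to the expansion of the partition function \cite{BGII}. Here we prove the three main theorems of \cite{Bek} without any of these. We compare the model directly with the Gaussian ensemble, and the only probabilistic facts we quote about the model are the law of large numbers and the absence of outliers. We do not recover the rates that \cite{Bek} obtains along the way for fixed filling fractions.

Our starting point is the change of variables of \cite{ShII}, the closest earlier work. It produces a weight which is the exponential of a quadratic form in linear statistics. In \cite{ShII} the form is linearized by Gaussian integration with complex fields, and the result is analysed through precise Laplace asymptotics \cite{ShI} and analytic continuation. We keep the weight as it is, treat the numbers of particles in the cuts as further variables of the quadratic form, and pass to a weak limit. Two other ideas are borrowed. Changes of variables of size $1/N$, and the use of Chebyshev polynomials, go back to K.~Johansson \cite{JoI,JoII} (see also \cite{BLS,LLW}); that such changes leave local statistics unaffected is the principle behind \cite{BFG,ShII}. Lemma~\ref{energy} is a multi-cut form of the strict Grunsky inequality, whose relatives appear in \cite{JoI}, \cite[Lemma 2]{ShII} and \cite{CJV}.

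The rest of this section sets the notation and states Theorems~\ref{bulk}, \ref{edge} and~\ref{junction}. In Section~2 we fix the filling fractions and compute the weight. Section~3 contains the Gaussian estimates. In Section~4 we sum over the filling fractions and conclude.

\medskip
Let $\beta>0$, let $\mathcal A\subset\R$ be a finite union of closed intervals, possibly unbounded, and let $V:\mathcal A\to\R$. We always list the eigenvalues in increasing order, so the model is the probability measure
\begin{equation}
\PP_V^N(\dd\lambda)=\frac1{Z_V^N}\prod_{i<j}(\lambda_j-\lambda_i)^\beta\, e^{-N\sum_iV(\lambda_i)}\,\dd\lambda,\qquad \lambda_1<\dots<\lambda_N,\quad\lambda_i\in\mathcal A .
\end{equation}
The equilibrium measure $\mu_V$ is the probability measure on $\mathcal A$ which minimizes $\int V\dd\mu-\frac\beta2\iint\log|x-y|\,\dd\mu(x)\dd\mu(y)$. Our assumptions are those of \cite{Bek}, where it is implicit that the support lies in the interior of $\mathcal A$.

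\begin{hyp}\label{hypo}\leavevmode
\begin{itemize}
\item $V$ is continuous, and $\liminf_{|x|\to\infty}V(x)/(\beta\log|x|)>1$ if $\mathcal A$ is unbounded.
\item The support $A$ of $\mu_V$ consists of disjoint intervals $A_h=[\alpha_{h,-},\alpha_{h,+}]$, $0\le h\le g$, numbered from left to right and interior to $\mathcal A$. On $A$ the density is
\[\rho_V(x)=S(x)\prod_{h=0}^g\sqrt{|x-\alpha_{h,-}||x-\alpha_{h,+}|},\qquad S>0.\]
\item $V$ is holomorphic on disjoint neighbourhoods $\mathcal U_h$ of the $A_h$.
\item The minimum of $V-\beta\int\log|\cdot-y|\,\dd\mu_V(y)$ is attained only on $A$.
\end{itemize}
\end{hyp}

The following facts are classical; see \cite[Section 2.6]{AGZ}, \cite{DKM}, and \cite[Lemma 3.1]{BGII} for the large deviation bound on outliers.

\begin{prop}\label{classical}
Under Hypothesis~\ref{hypo}, $S$ is analytic near $A$, and $V-\beta\int\log|\cdot-y|\,\dd\mu_V(y)$ is constant on $A$. The measure $N^{-1}\sum_i\delta_{\lambda_i}$ converges weakly to $\mu_V$ in probability. Any given neighbourhood of $A$ contains all the eigenvalues with probability tending to $1$.
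\end{prop}

This applies in particular to $G(x)=\beta x^2/4$ on $\R$, for which $\rho_G(x)=\frac1{2\pi}\sqrt{4-x^2}$ on $[-2,2]$.

\medskip
\noindent\textbf{Notations}
\begin{itemize}
\item $\epsilon_h=\mu_V(A_h)$ and $\bN_\star=(N\epsilon_0,\dots,N\epsilon_g)$. Integer parts are taken coordinatewise.
\item $[\mathbf x]_h=x_0+\dots+x_h$ and $[\mathbf x]_{-1}=0$.
\item $N(\lambda)$ is the vector of the numbers of eigenvalues in $\mathcal U_0,\dots,\mathcal U_g$, and $\lambda_{h,j}$ is the $j$-th smallest eigenvalue in $\mathcal U_h$.
\item $E_i^{V,N}$ is the smallest $E$ such that $\mu_V((-\infty,E])=i/N$.
\item $\Phi_h:[-2,2]\to A_h$ is the increasing map sending $\mu_G$ to $\epsilon_h^{-1}\mu_V|_{A_h}$, and $c_{h,\pm}=\epsilon_h^{-2/3}\Phi_h'(\pm2)$.
\item $\nu(f)=\int f\,\dd\nu$ and $K(\nu,\nu')=\iint K(x,y)\,\dd\nu(x)\dd\nu'(y)$.
\end{itemize}

As in \cite{Bek}, the limit laws are those of the Gaussian ensemble, and their existence is taken as given. In the bulk, $\mathcal G_\beta$ is defined by the convergence, under $\PP_G^n$ and uniformly in $\varepsilon n\le j\le(1-\varepsilon)n$,
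\begin{equation}\label{gaussgap}
n\rho_G(E_j^{G,n})(x_{j+1}-x_j)\law\mathcal G_\beta
\end{equation}
(see \cite{VV,EY}, \cite{Tao} for $\beta=2$, and Remark~\ref{caveat}).

\begin{thm}\label{bulk}
Let $\beta>0$ and let $V$ satisfy Hypothesis~\ref{hypo}. Fix $h$ and $\varepsilon>0$, and let $i=i(N)$ satisfy $\varepsilon N<i-[\bN_\star]_{h-1}<N\epsilon_h-\varepsilon N$. Then under $\PP_V^N$,
\[N\rho_V(E_i^{V,N})(\lambda_{i+1}-\lambda_i)\law\mathcal G_\beta .\]
\end{thm}

At the edge, \cite[Theorem 1.1]{RRV} states that under $\PP_G^n$, for every $\beta>0$ and $m\ge1$,
\begin{equation}\label{gaussedge}
\big(n^{2/3}(x_j+2)\big)_{j\le m}\law(\Lambda_j)_{j\le m},
\end{equation}
where $\Lambda_1<\Lambda_2<\cdots$ is the spectrum of the stochastic Airy operator.

\begin{thm}\label{edge}
Let $\beta>0$, let $V$ satisfy Hypothesis~\ref{hypo}, and let $\Lambda^0,\dots,\Lambda^g$ be independent copies of $\Lambda$. For every $m$,
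\[\big(N^{2/3}(\lambda_{h,j}-\alpha_{h,-})\big)_{0\le h\le g,\ j\le m}\law\big(c_{h,-}\Lambda^h_j\big)_{0\le h\le g,\ j\le m}.\]
\end{thm}

The last theorem describes an eigenvalue whose index falls between two cuts. Its first assertion is known from \cite{ShI,BGII} and is quoted in \cite{Bek}; we prove it along with the rest. A \emph{discrete Gaussian} law on a lattice is one whose weights are the exponential of a quadratic polynomial with negative definite leading part.

\begin{thm}\label{junction}
Let $\beta>0$, let $V$ satisfy Hypothesis~\ref{hypo}, and let $N\to\infty$ along a subsequence such that $\bN_\star-\lfloor\bN_\star\rfloor\to\kappa$. Then $N(\lambda)-\lfloor\bN_\star\rfloor$ converges in law to a discrete Gaussian vector $\bz_\kappa$.

Fix $h$, let $i=[\lfloor\bN_\star\rfloor]_{h-1}+1$, and let $\xi_h$ be $\alpha_{h,-}$ if $[N(\lambda)]_{h-1}<i$ and $\alpha_{h-1,+}$ otherwise. With $\Delta=-[\bz_\kappa]_{h-1}$ independent of $\Lambda$,
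\[
\big(\xi_h,\ N^{2/3}(\lambda_i-\xi_h)\big)\law
\begin{cases}
(\alpha_{h,-},\ c_{h,-}\Lambda_{\Delta+1})&\text{if }\Delta\ge0,\\
(\alpha_{h-1,+},\ -c_{h-1,+}\Lambda_{-\Delta})&\text{if }\Delta<0 .
\end{cases}
\]
\end{thm}

\begin{rem}\label{caveat}\normalfont
(a) The Gaussian statement \eqref{gaussgap} is used in \cite{Bek} for all $\beta>0$, and we use it in the same way. However, \cite{EY} assumes $\beta\ge1$, and we know no reference for $\beta<1$. In that range Theorem~\ref{bulk}, here as in \cite{Bek}, rests on \eqref{gaussgap} as an assumption. The comparison \eqref{compare} of the multi-cut gap with Gaussian gaps, and Theorems~\ref{edge} and~\ref{junction}, are proved for every $\beta>0$ without it.

(b) The arXiv version of \cite{Bek} prints the edge constants as $\Phi^h(\pm2)$. The correct normalization has the derivative, the factor $\epsilon_h^{-2/3}$, and the minus sign at a right edge.
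\end{rem}

\section{Fixing the Filling Fractions}

\subsection{Transporting each cut to the semicircle}

\begin{lem}\label{maps}
Each $\Phi_h$ extends analytically to a neighbourhood of $[-2,2]$, with $\Phi_h'>0$.
\end{lem}

\begin{proof}
We have $\Phi_h=F_h^{-1}\circ F$, where $F$ and $F_h$ are the distribution functions of $\mu_G$ and $\epsilon_h^{-1}\mu_V|_{A_h}$. This settles the interior points. Near $\alpha_{h,-}$, $F_h(\lambda)$ is $(\lambda-\alpha_{h,-})^{3/2}$ times a positive analytic function, so $F_h^{2/3}$ extends analytically with positive derivative. The same holds for $F^{2/3}$ near $-2$, and $\Phi_h=(F_h^{2/3})^{-1}\circ F^{2/3}$. At the right endpoint use $1-F$ and $1-F_h$.
\end{proof}

The functions
\[
K_{hh}(x,y)=\log\frac{\Phi_h(x)-\Phi_h(y)}{x-y},\qquad K_{hh'}(x,y)=\log|\Phi_h(x)-\Phi_{h'}(y)|\ \ (h\ne h'),\qquad \ell_h=\log\frac{\Phi_h'}{\epsilon_h}
\]
are therefore analytic for $x,y$ near $[-2,2]$. We use the Chebyshev polynomials
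\[T_k(2\cos\theta)=2\cos k\theta,\qquad U_k(2\cos\theta)=\frac{\sin(k+1)\theta}{\sin\theta}.\]
By analyticity there is $r_1>1$ such that the coefficients of $K_{hh'}$ in the basis $T_k(x)T_l(y)$ are $O(r_1^{-k-l})$, and those of $\ell_h$ in the basis $T_k$ are $O(r_1^{-k})$. Fix $1<r_0<r<r_1$. Then fix a compact interval $I$ containing $[-2,2]$ in its interior, so small that:
\begin{itemize}
\item $\Phi_h$ is analytic on $I$ with $\Phi_h'>0$, and $B_h=\Phi_h(I)\subset\mathcal U_h\cap\mathcal A$;
\item the expansions above hold on $I$;
\item $T_k$, $U_k$ and their first derivatives are bounded by $Cr_0^k$ on $I$.
\end{itemize}
For a sequence $y=(y_k)_{k\ge1}$, let $\Pi_my$ be obtained by setting $y_k=0$ for $k>m$, and put
\[\norm y=\sum_{k\ge1}r^{-k}|y_k|,\qquad \cE_m(y)=\sum_{k\le m}\frac{y_k^2}{2k}.\]
For $\by=(y^0,\dots,y^g)$ we write $\norm\by^2=\sum_h\norm{y^h}^2$ and $\cE_m(\by)=\sum_h\cE_m(y^h)$.

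Let $\bN=(N_0,\dots,N_g)$ be integers with sum $N$, and let $\bd=\bN-\bN_\star$, so that $\sum_hd_h=0$. Let $\cB_\bN$ be the event that each $B_h$ contains exactly $N_h$ eigenvalues. On this event we set
\[x_{h,j}=\Phi_h^{-1}(\lambda_{h,j}),\qquad Y^h_k=\sum_{j}T_k(x_{h,j})-N_h\,\mu_G(T_k).\]
Note that the maps $\Phi_h$ do not depend on $\bN$. We shall compare the law of $x$ with $\PP_G^\bN=\bigotimes_h\PP_G^{N_h}$ on the set
\[\Omega_\delta=\{x\in I^N:\ \norm{Y^h}\le\delta N_h\text{ for all }h\}.\]
A sequence of measurable functions $F_N(x)$ with values in $[0,1]$ is called \emph{local} if, for all polynomials $\psi_0,\dots,\psi_g$,
\[\sup_{x\in I^N}\Big|F_N\Big(\big(x_{h,j}-\psi_h(x_{h,j})/N_h\big)_{h,j}\Big)-F_N(x)\Big|\longrightarrow0 .\]
Sections 2 and 3 are devoted to the following result.

\begin{prop}\label{fixed}
There are constants $\delta,c,C>0$, numbers $\omega_N>0$, and a function $w$ on $\{\sum_hd_h=0\}$, equal to the exponential of a quadratic polynomial with negative definite leading part, such that:
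\begin{enumerate}
\item for $N$ large and $|\bd|\le\delta N$, we have $\PP_V^N(\cB_\bN\cap\Omega_\delta)\le C\omega_Ne^{-c|\bd|^2}$;
\item if $\bd\to\bd_\infty$ along a sequence $N\to\infty$ and $F_N$ is local, then
\[\omega_N^{-1}\,\EE_V^N\big[F_N(x)\one_{\cB_\bN\cap\Omega_\delta}\big]-w(\bd_\infty)\,\EE_G^\bN[F_N]\longrightarrow0 .\]
\end{enumerate}
\end{prop}

\subsection{Computing the weight}

Let $D_h=\sum_j\delta_{x_{h,j}}-N\epsilon_h\mu_G$. Since $\mu_G(T_k)=-\one_{k=2}$ for $k\ge1$, the moments of $D_h$ are, with $\by=\bY$,
\begin{equation}\label{moments}
D_h(1)=d_h,\qquad D_h(T_k)=y^h_k-d_h\one_{k=2}\quad(k\ge1).
\end{equation}
Define
\[
q(\bd,\by)=\sum_{h,h'}K_{hh'}(D_h,D_{h'})+\sum_h\Big(\frac{d_hy_2^h}2-\frac{d_h^2}4\Big),\qquad
H(\bd,\by)=\frac\beta2\,q(\bd,\by)+\Big(1-\frac\beta2\Big)\sum_hD_h(\ell_h),
\]
where the integrals are computed from the Chebyshev expansions and \eqref{moments}. This makes sense for all $\bd\in\R^{g+1}$ and all $\by$ of finite norm, and $q$ is a quadratic form. The decay of the coefficients gives, for $m\ge2$,
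\begin{gather}
|q(\bd,\by)|\le C(|\bd|^2+\norm\by^2),\qquad \sum_h|D_h(\ell_h)|\le C(|\bd|+\norm\by),\label{bounded}\\
|H(\bd,\by)-H(\bd,\Pi_m\by)|\le C(r/r_1)^m(1+|\bd|^2+\norm\by^2).\label{trunc}
\end{gather}

\begin{lem}\label{weight}
There are numbers $\omega_N>0$ such that, uniformly in $|\bd|\le\frac N2\min_h\epsilon_h$, the image of $\one_{\cB_\bN}\PP_V^N$ under $\lambda\mapsto x$ has density
\[\omega_N\,\one_{I^N}(x)\exp\Big(H(\bd,\bY)+O\Big(\frac{1+|\bd|^2}N\Big)\Big)\]
with respect to $\PP_G^\bN$.
\end{lem}

\begin{proof}
Below, ``const'' depends on $N$ but not on $\bN$ or $x$. Let $\nu_h=\sum_j\delta_{x_{h,j}}$. Since $K_{hh}(x,x)=\log\Phi_h'(x)$, the Lebesgue density of $x$ on $I^N$ is $\prod_h\prod_{i<j}(x_{h,j}-x_{h,i})^\beta$ times the exponential of
\begin{equation}\label{exponent}
\text{const}+\frac\beta2\sum_{h,h'}K_{hh'}(\nu_h,\nu_{h'})+\sum_h\nu_h\Big(\Big(1-\frac\beta2\Big)\log\Phi_h'-N\,V\circ\Phi_h\Big).
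\end{equation}
On $[-2,2]$ we have $\int\log|x-y|\,\dd\mu_G(y)=T_2(x)/4$. Together with Proposition~\ref{classical}, this gives
\[\beta\sum_{h'}\epsilon_{h'}\int K_{hh'}(x,y)\,\dd\mu_G(y)=V(\Phi_h(x))-\frac\beta4\epsilon_hT_2(x)+C_V,\]
where $C_V$ does not depend on $h$. Both sides are analytic, so the identity holds on all of $I$. When we substitute $\nu_h=N\epsilon_h\mu_G+D_h$ in the quadratic term, $V$ therefore cancels and \eqref{exponent} becomes
\[\text{const}+\frac\beta2\sum_{h,h'}K_{hh'}(D_h,D_{h'})+\Big(1-\frac\beta2\Big)\sum_hD_h(\log\Phi_h')-\frac\beta4\sum_hN\epsilon_h\,\nu_h(T_2).\]
From $N\epsilon_h=N_h-d_h$, $\nu_h(T_2)=Y_2^h-N_h$ and $T_2=x^2-2$ we get
\[-\frac\beta4N\epsilon_h\,\nu_h(T_2)=-N_h\nu_h(G)+\frac{3\beta}8N_h^2+\frac\beta2\Big(\frac{d_hY_2^h}2-\frac{d_h^2}4\Big)+\frac\beta8(N\epsilon_h)^2 .\]
Thus, with $\zeta_n=e^{3\beta n^2/8}Z_G^n$, the logarithm of the density with respect to $\PP_G^\bN$ is
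\[\text{const}+\frac\beta2q(\bd,\bY)+\Big(1-\frac\beta2\Big)\sum_hD_h(\log\Phi_h')+\sum_h\log\zeta_{N_h}.\]
Selberg's integral \cite[Section 2.5]{AGZ} reads
\[Z_G^n=(2\pi)^{n/2}\Big(\frac{\beta n}2\Big)^{-\frac n2-\frac{\beta n(n-1)}4}\prod_{j=1}^n\frac{\Gamma(j\beta/2)}{\Gamma(\beta/2)},\]
and Stirling's formula yields $\log(\zeta_n/\zeta_{n-1})=(\frac\beta2-1)\log n+C_\beta+O(1/n)$. We sum this between $\lfloor N\epsilon_h\rfloor$ and $N_h$, and then over $h$. Since $\sum_hd_h=0$,
\[\sum_h\log\zeta_{N_h}=\text{const}+\Big(\frac\beta2-1\Big)\sum_hd_h\log\epsilon_h+O\Big(\frac{1+|\bd|^2}N\Big).\]
The middle term turns $\log\Phi_h'$ into $\ell_h$.
\end{proof}

\subsection{Bounding the weight}

We shall see that under $\PP_G^\bN$ the tails of $\Pi_m\bY$ behave like $e^{-\frac\beta2\cE_m}$. The positivity of the logarithmic energy shows that the weight grows strictly more slowly than they decay.

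\begin{lem}\label{energy}
There are $a\in(0,1)$ and $c>0$ with the following property. For every $\eta>0$ there are $m$ and $C$ such that, whenever $\sum_hd_h=0$ and $\norm\by<\infty$,
\[H(\bd,\by)\le\frac{\beta a}2\,\cE_m(\by)+\eta\norm\by^2-c|\bd|^2+C .\]
\end{lem}

\begin{proof}
Suppose first that $\by=\Pi_m\by$. The moments \eqref{moments} are then those of the signed measure
\[D_h=d_h\mu_G+\sum_{k\le m}y^h_k\,T_k(x)\frac{\dd x}{2\pi\sqrt{4-x^2}}\]
on $[-2,2]$. Let $\tau$ be the sum of the images of the $D_h$ under the $\Phi_h$, and let $\cE(\nu)=-\iint\log|x-y|\,\dd\nu(x)\dd\nu(y)$. The expansion $-\log|x-y|=\sum_{k\ge1}T_k(x)T_k(y)/2k$ on $[-2,2]$ gives $\cE(D_h)=\cE_m(y^h)-d_hy_2^h/2+d_h^2/4$. Hence
\[\cE(\tau)=\sum_h\cE(D_h)-\sum_{h,h'}K_{hh'}(D_h,D_{h'})=\cE_m(\by)-q(\bd,\by).\]
Since $\tau$ has total mass zero, $\cE(\tau)=\int_0^\infty|\hat\tau(\xi)|^2\,\dd\xi/\xi$ (see \cite[Chapter 6]{Dei}). By the Parseval and Cauchy--Schwarz formulas, $|\tau(f)|\le C\norm f_{H^1}\cE(\tau)^{1/2}$ for smooth compactly supported $f$. Take $f=(\chi T_k)\circ\Phi_h^{-1}$, where $\chi$ is a smooth cutoff supported in $I$ and equal to $1$ on $[-2,2]$. We obtain $|D_h(T_k)|\le Cr_0^k\,\cE(\tau)^{1/2}$ for all $k\ge0$, and so $|\bd|^2+\norm\by^2\le C\cE(\tau)$. By \eqref{bounded},
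\[\cE_m(\by)+|\bd|^2=\cE(\tau)+q(\bd,\by)+|\bd|^2\le C_0\,\cE(\tau),\]
with $C_0>1$ independent of $m$. It follows that
\[q(\bd,\by)=\cE_m(\by)-\cE(\tau)\le(1-C_0^{-1})\,\cE_m(\by)-C_0^{-1}|\bd|^2 .\]
Set $a=1-C_0^{-1}$ and $c=\beta/(4C_0)$; we may assume $\eta\le c$. For general $\by$, apply the last bound to $\Pi_m\by$. If $m$ is large, the error \eqref{trunc} and the linear part of $H$ together contribute at most $\eta(|\bd|^2+\norm\by^2)+C$.
\end{proof}

\section{From Small Transports to Independence}

In this section we prove Proposition~\ref{fixed}. We first consider a single Gaussian ensemble $\PP_G^n$, and write
\[L=\frac1n\sum_i\delta_{x_i},\qquad M=n(L-\mu_G),\qquad Y_k=M(T_k),\qquad \Omega_\delta=\{x\in I^n:\norm Y\le\delta n\}.\]
Outside $I^n$ we set $Y=0$. By Proposition~\ref{classical}, $Y_k/n\to0$ in probability for each $k$. As $|Y_k|\le Cnr_0^k$, it follows that $\PP_G^n(\Omega_\delta)\to1$ for every $\delta>0$.

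\subsection{A Jacobian identity}

Let $\psi$ be a polynomial with $b:=\sup_I(|\psi|+|\psi'|)\le n/2$, and let $\psi[x,y]=\frac{\psi(x)-\psi(y)}{x-y}$. The map $\Psi(x)=x-\psi(x)/n$ is increasing on $I$. Applying it to every particle, we get for bounded measurable $F$
\begin{equation}\label{jacobian}
\EE_G^n\big[\one_{I^n}\,e^{J_\psi}F(\Psi(x_1),\dots,\Psi(x_n))\big]=\EE_G^n\big[\one_{\Psi(I)^n}F\big],
\end{equation}
where
\[J_\psi=\frac\beta2\sum_{i,j}\log\Big(1-\frac{\psi[x_i,x_j]}n\Big)+\Big(1-\frac\beta2\Big)\sum_i\log\Big(1-\frac{\psi'(x_i)}n\Big)+\frac\beta2\sum_i\Big(x_i\psi(x_i)-\frac{\psi(x_i)^2}{2n}\Big).\]
In particular $\EE_G^n[\one_{I^n}e^{J_\psi}]\le1$. Let $W(\psi)=\sum_ix_i\psi(x_i)-\frac1n\sum_{i,j}\psi[x_i,x_j]$. Expanding the logarithms, we find on $I^n$
\begin{align}
J_\psi&=\frac\beta2W(\psi)-\frac\beta4\Big(L(\psi^2)+\iint\psi[x,y]^2\,\dd L\,\dd L\Big)-\Big(1-\frac\beta2\Big)L(\psi')+O\Big(\frac{b^2+b^3}n\Big)\label{taylor}\\
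&=\frac\beta2W(\psi)+O(1+b^2),\label{rough}
\end{align}
with constants depending only on $\beta$.

The $U_k$ are orthonormal for $\mu_G$. With $U_{-1}=0$, they satisfy for $k\ge1$
\[xU_{k-1}=U_k+U_{k-2},\qquad T_k=U_k-U_{k-2},\qquad U_{k-1}[x,y]=\sum_{l+l'=k-2}U_l(x)U_{l'}(y);\]
the last identity follows from $\sum_kU_k(x)t^k=(1-xt+t^2)^{-1}$. Substituting $\sum_iU_l(x_i)=M(U_l)+n\one_{l=0}$, we obtain
\begin{equation}\label{loop}
W_k:=W(U_{k-1})=Y_k-\frac1n\sum_{l+l'=k-2}M(U_l)M(U_{l'}),\qquad M(U_l)=\sum_{0\le j<l/2}Y_{l-2j}.
\end{equation}

Now fix $m$, and for $s\in\R^m$ put
\[\psi_s=\sum_{k\le m}s_k\sqrt{\frac2{\beta k}}\,U_{k-1},\qquad X=\Big(\sqrt{\frac\beta{2k}}\,Y_k\Big)_{k\le m},\qquad\text{so that}\quad|X|^2=\beta\,\cE_m(Y).\]
Define $v\in\R^m$ by $s\cdot v=(1-\frac\beta2)\mu_G(\psi_s')$. If $L$ is replaced by $\mu_G$, orthonormality shows that the large bracket in \eqref{taylor} equals $\sum_k\frac2{\beta k}s_k^2\,(1+(k-1))=\frac2\beta|s|^2$. This replacement changes the integral of a fixed polynomial by $O(\norm Y/n)$. Moreover $W_k=Y_k+O(|X|\norm Y/n)$ for $k\le m$, by \eqref{loop}. Therefore, on $I^n$ and for $|s|\le c_mn$,
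\begin{equation}\label{sharp}
J_{\psi_s}=s\cdot(X-v)-\frac{|s|^2}2+O\Big(\frac{\norm Y+|s|}n\,\big(1+|s|^2+|X|^2\big)\Big),
\end{equation}
where $c_m>0$ and the implied constant depend on $m$.

\subsection{Two consequences}

\begin{lem}\label{tails}\leavevmode
\begin{enumerate}
\item There are $\eta_0,\delta_0>0$ such that $\sup_n\EE_G^n\big[\one_{\Omega_{\delta_0}}e^{\eta_0\norm Y^2}\big]<\infty$. In particular $\norm Y$ is tight.
\item For all $a'<1$ and $m$ there is $\delta>0$ such that $\limsup_n\EE_G^n\big[\one_{\Omega_\delta}e^{\frac{\beta a'}2\cE_m(Y)}\big]<\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
1. Take $\psi=\frac2\beta t\,r_0^{-k}U_{k-1}$, so that $b\le C|t|$ uniformly in $k$. By \eqref{jacobian} and \eqref{rough},
\[\EE_G^n\big[\one_{I^n}e^{t\,r_0^{-k}W_k}\big]\le Ce^{Ct^2}\]
for $|t|\le cn$. The bound is trivial for $|t|>cn$, because $|W_k|\le Cnr_0^k$ on $I^n$. Averaging over a centred Gaussian $t$ of small variance gives $\EE_G^n[\one_{I^n}e^{c(r_0^{-k}W_k)^2}]\le C$, uniformly in $k$ and $n$. Now $\norm W=\sum_k(r_0/r)^k\,r_0^{-k}|W_k|$ is a constant times a convex combination of the $r_0^{-k}|W_k|$. By Jensen's inequality, $\EE_G^n[\one_{I^n}e^{c'\norm W^2}]\le C$. Finally, \eqref{loop} gives
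\[\norm{W-Y}\le\frac1n\Big(\sum_lr^{-l}|M(U_l)|\Big)^2\le\frac Cn\norm Y^2,\]
so $\norm Y\le2\norm W$ on $\Omega_{\delta_0}$ if $\delta_0$ is small.

2. On $\Omega_\delta$ we have $|X|\le C_m\delta n$. For $\delta$ small and $n$ large, every $s$ with $|s-X|\le1$ therefore satisfies $|s|\le c_mn$. For such $s$, \eqref{sharp} gives
\[J_{\psi_s}-|s|\ge\Big(\frac12-C_m'\delta\Big)|X|^2-C_m'(1+|X|)\ge\frac{a'}2|X|^2-C,\]
provided $C_m'\delta<(1-a')/2$. Integrate the inequality $\EE_G^n[\one_{\Omega_\delta}e^{J_{\psi_s}}]\le1$ against $e^{-|s|}\dd s$ over $|s|\le c_mn$. Exchanging the integrals and keeping only $|s-X|\le1$, we get
\[\int_{\R^m}e^{-|s|}\,\dd s\ \ge\ \EE_G^n\Big[\one_{\Omega_\delta}\int_{|s-X|\le1}e^{J_{\psi_s}-|s|}\,\dd s\Big]\ \ge\ c\,\EE_G^n\big[\one_{\Omega_\delta}e^{a'|X|^2/2}\big].\qedhere\]
\end{proof}

We return to the product measure $\PP_G^\bN$. Let $\cY=(\cY^h_k)$ be a family of independent Gaussian variables, $\cY_k^h$ having mean $(\frac2\beta-1)\mu_G(U_{k-1}')$ and variance $2k/\beta$. Clearly $\norm\cY<\infty$ almost surely.

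\begin{lem}\label{indep}
Suppose that $\min_hN_h\to\infty$ and that $F_N$ is local. For every $m$ and every bounded continuous $\phi$,
\[\EE_G^\bN\big[F_N\,\phi(\Pi_m\bY)\big]-\EE_G^\bN[F_N]\;\EE\,\phi(\Pi_m\cY)\longrightarrow0 .\]
\end{lem}

\begin{proof}
Let $\mathbf X=(X^0,\dots,X^g)$ and $\mathbf v=(v,\dots,v)$. By tightness we may pass to a subsequence along which $(F_N,\mathbf X)$ converges in law, to $(F_\infty,\mathbf X_\infty)$ say. Fix $\mathbf s=(s^0,\dots,s^g)$ and apply \eqref{jacobian} in each factor, with the polynomial $\psi_{s^h}$ in the $h$-th one. Call $J$ the sum of the exponents. For large $N$, each $\Psi(I)$ contains a fixed neighbourhood of $[-2,2]$. Using locality and $\EE_G^\bN[\one_{I^N}e^J]\le1$, we obtain
\[\EE_G^\bN\big[\one_{I^N}e^JF_N\big]=\EE_G^\bN[F_N]+o(1).\]
By \eqref{sharp} and tightness, $J-\mathbf s\cdot(\mathbf X-\mathbf v)+|\mathbf s|^2/2\to0$ in probability. By \eqref{rough}, $2J_\psi=J_{2\psi}+O(1)$ for fixed $\psi$, so $\one_{I^N}e^J$ is bounded in $L^2$. We may thus pass to the limit:
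\[\EE\big[F_\infty\,e^{\mathbf s\cdot\mathbf X_\infty}\big]=\EE[F_\infty]\,e^{\mathbf s\cdot\mathbf v+|\mathbf s|^2/2}\qquad\text{for all }\mathbf s .\]
By uniqueness of Laplace transforms, the measure $\EE[F_\infty\one_{\mathbf X_\infty\in\,\cdot}]$ is $\EE[F_\infty]$ times the Gaussian law with mean $\mathbf v$ and identity covariance. Rescaling the coordinates gives the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{fixed}]
Take $a$ and $c$ from Lemma~\ref{energy}. Choose $p>1$ with $p^2a<1$, let $p'$ be the conjugate exponent, and put $\eta=\eta_0/(pp')$. Lemma~\ref{energy} provides $m$ such that
\begin{equation}\label{domination}
e^{H(\bd,\by)}\le Ce^{-c|\bd|^2}R(\by),\qquad R(\by)=\exp\Big(\frac{\beta a}2\cE_m(\by)+\eta\norm\by^2\Big).
\end{equation}
Choose $\delta\le\min(\delta_0,\frac12\min_h\epsilon_h)$ as in Lemma~\ref{tails} for this $m$ and $a'=p^2a$. By H\"older's inequality and the independence of the factors, for $N$ large and $|\bd|\le\delta N$,
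\begin{equation}\label{ui}
\EE_G^\bN\big[\one_{\Omega_\delta}R(\bY)^p\big]\le\EE_G^\bN\big[\one_{\Omega_\delta}e^{\frac{\beta a'}2\cE_m(\bY)}\big]^{1/p}\;\EE_G^\bN\big[\one_{\Omega_\delta}e^{\eta_0\norm\bY^2}\big]^{1/p'}\le C .
\end{equation}
With Lemma~\ref{weight} this proves the first assertion, with $c/2$ in place of $c$.

Set $w(\bd)=\EE\,e^{H(\bd,\cY)}$. Since $R(\Pi_l\by)$ increases to $R(\by)$ as $l\to\infty$, Lemma~\ref{indep} (with $F_N=1$), \eqref{ui} and Fatou's lemma show that $\EE R(\cY)<\infty$. By \eqref{domination}, $0<w(\bd)\le Ce^{-c|\bd|^2}$, and by dominated convergence $w(\bd)=\lim_l\EE\,e^{H(\bd,\Pi_l\cY)}$. Each of these expectations is a convergent finite-dimensional Gaussian integral, so its logarithm is a polynomial of degree at most two in $\bd$. The same is then true of $\log w$, and the upper bound on $w$ forces the quadratic part to be negative definite.

Finally, let $\bd\to\bd_\infty$ and let $F_N$ be local. By \eqref{trunc} and the tightness of $\norm\bY$, the difference $H(\bd,\bY)-H(\bd,\Pi_l\bY)$ tends to $0$ in probability as $l\to\infty$, uniformly in $N$. Lemma~\ref{indep} therefore gives, for bounded Lipschitz $\phi$,
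\[\EE_G^\bN\big[F_N\,\phi(H(\bd,\bY))\big]-\EE_G^\bN[F_N]\;\EE\,\phi(H(\bd_\infty,\cY))\longrightarrow0 .\]
Take $\phi(u)=\min(e^u,t)$. We may insert $\one_{\Omega_\delta}$ in the first term, since $\PP_G^\bN(\Omega_\delta)\to1$. We may then let $t\to\infty$, since $\one_{\Omega_\delta}e^{H(\bd,\bY)}$ is bounded in $L^p$ by \eqref{domination} and \eqref{ui}. In view of Lemma~\ref{weight}, this is the second assertion.
\end{proof}

\section{Universality in the multi-cut model}

Every subsequence has a further subsequence along which $\bN_\star-\lfloor\bN_\star\rfloor$ converges to some $\kappa\in[0,1]^{g+1}$, and the limits in Theorems~\ref{bulk} and~\ref{edge} do not involve $\kappa$. We may therefore assume this convergence throughout. For large $N$ the vectors $\bN$ are then of the form $\lfloor\bN_\star\rfloor+\bz$, where $\bz\in\mathbb Z^{g+1}$ and $\sum_hz_h=\sum_h\kappa_h$. On this lattice consider the discrete Gaussian law
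\[p_\kappa(\bz)=\frac{w(\bz-\kappa)}{\sum_{\bz'}w(\bz'-\kappa)} .\]

\begin{cor}\label{main}
Fix $\bz$ and let $\bN=\lfloor\bN_\star\rfloor+\bz$. If $F_N$ is local, then
\begin{equation}
\EE_V^N\big[F_N(x)\one_{\cB_\bN}\big]-p_\kappa(\bz)\,\EE_G^\bN[F_N]\longrightarrow0 .
\end{equation}
\end{cor}

\begin{proof}
By Proposition~\ref{classical}, with probability tending to $1$ all the eigenvalues lie in $\bigcup_hB_h$. Moreover $\bd/N$ and each $Y_k^h/N$ tend to $0$ in probability, and $|Y^h_k|\le CNr_0^k$. Hence the union of the disjoint events $\cB_\bN\cap\Omega_\delta$ over $|\bd|\le\delta N$ has probability tending to $1$. Sum the second assertion of Proposition~\ref{fixed} over $\bz$, with $F_N=1$; the first assertion provides the domination. We find $\omega_N^{-1}\to\sum_{\bz'}w(\bz'-\kappa)$. Substituting this in the second assertion gives the claim.
\end{proof}

With $F_N=1$ we see that $N(\lambda)-\lfloor\bN_\star\rfloor$ converges in law to $p_\kappa$, which is the first part of Theorem~\ref{junction}. Since $p_\kappa$ is a probability measure, finitely many of the events $\cB_\bN$ carry almost all the mass. It is thus enough to identify the limits on $\cB_\bN$ for a fixed $\bz$.

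\begin{proof}[Proof of Theorem~\ref{bulk}]
Let $n=N_h$, $j=i-[\bN]_{h-1}$ and $\gamma=E_j^{G,n}$. The ratio $j/n$ stays away from $0$ and $1$, and $\Phi_h(\gamma)-E_i^{V,N}\to0$. On $\cB_\bN$ we have $\lambda_i=\Phi_h(x_{h,j})$ and $\lambda_{i+1}=\Phi_h(x_{h,j+1})$. By Proposition~\ref{classical}, $x_{h,j}-\gamma$ and $x_{h,j+1}-\gamma$ tend to $0$ in probability. The mean value theorem and the relation $(\rho_V\circ\Phi_h)\,\Phi_h'=\epsilon_h\rho_G$ then give
\[N\rho_V(E_i^{V,N})(\lambda_{i+1}-\lambda_i)=(1+o(1))\;n\rho_G(\gamma)(x_{h,j+1}-x_{h,j}),\]
where $o(1)$ tends to $0$ in probability.

Let $f:\R\to[0,1]$ be continuous with compact support, so that $\sup_u|f(tu)-f(u)|\to0$ as $t\to1$. The map $x\mapsto x-\psi(x)/n$ multiplies every gap in $I$ by $1+O(1/n)$. Hence $F_N=f\big(n\rho_G(\gamma)(x_{h,j+1}-x_{h,j})\big)$ is local, and Corollary~\ref{main} yields
\begin{equation}\label{compare}
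\EE_V^N\Big[f\big(N\rho_V(E_i^{V,N})(\lambda_{i+1}-\lambda_i)\big)\one_{\cB_\bN}\Big]-p_\kappa(\bz)\,\EE_G^n\Big[f\big(n\rho_G(E_j^{G,n})(x_{j+1}-x_j)\big)\Big]\longrightarrow0 .
\end{equation}
We conclude by \eqref{gaussgap} and summation over $\bz$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{edge} and~\ref{junction}]
The map $x\mapsto x-\psi_h(x)/N_h$ moves the variable $N_h^{2/3}(x_{h,j}+2)$ by $O(N^{-1/3})$. Any Lipschitz function of finitely many of these variables, with values in $[0,1]$, is therefore local. Under $\PP_G^\bN$ the cuts are independent and each satisfies \eqref{gaussedge}. By Corollary~\ref{main}, conditionally on $\cB_\bN$,
\[\big(N_h^{2/3}(x_{h,j}+2)\big)_{h,\,j\le m}\law(\Lambda_j^h)_{h,\,j\le m}.\]
Since $N^{2/3}(\lambda_{h,j}-\alpha_{h,-})=(c_{h,-}+o(1))\,N_h^{2/3}(x_{h,j}+2)$ and the limit does not depend on $\bz$, Theorem~\ref{edge} follows.

By the symmetry of $\PP_G^n$, the same argument shows that, conditionally on $\cB_\bN$, the $j$-th largest eigenvalue of the cut $h$ satisfies
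\[N^{2/3}(\lambda_{h,N_h+1-j}-\alpha_{h,+})\law-c_{h,+}\Lambda_j .\]
Now take $i$ as in Theorem~\ref{junction}. On $\cB_\bN$ we have $i=[\bN]_{h-1}+\Delta+1$, with $\Delta=-[\bz]_{h-1}$. If $\Delta\ge0$, then $\xi_h=\alpha_{h,-}$ and $\lambda_i=\lambda_{h,\Delta+1}$. If $\Delta<0$, then $\xi_h=\alpha_{h-1,+}$ and $\lambda_i$ is the $|\Delta|$-th largest eigenvalue of the cut $h-1$. Summing the corresponding limits with the weights $p_\kappa(\bz)$ proves Theorem~\ref{junction}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGZ} G.~W. Anderson, A.~Guionnet and O.~Zeitouni. \emph{An Introduction to Random Matrices}. Cambridge University Press, 2010.

\bibitem{Bek} F.~Bekerman. Transport maps for $\beta$-matrix models in the multi-cut regime. arXiv:1512.00302, 2015.

\bibitem{BFG} F.~Bekerman, A.~Figalli and A.~Guionnet. Transport maps for $\beta$-matrix models and universality. \emph{Comm. Math. Phys.} 338, 2015.

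\bibitem{BLS} F.~Bekerman, T.~Lebl\'e and S.~Serfaty. CLT for fluctuations of $\beta$-ensembles with general potential. \emph{Electron. J. Probab.} 23, 2018.

\bibitem{BGII} G.~Borot and A.~Guionnet. Asymptotic expansion of $\beta$ matrix models in the multi-cut regime. \emph{Forum Math. Sigma} 12, e13, 2024.

\bibitem{BGK} G.~Borot, A.~Guionnet and K.~K. Kozlowski. Large-$N$ asymptotic expansion for mean field models with Coulomb gas interaction. \emph{Int. Math. Res. Not.}, 2015.

\bibitem{BEYI} P.~Bourgade, L.~Erd\H{o}s and H.-T. Yau. Universality of general $\beta$-ensembles. \emph{Duke Math. J.} 163, 2014.

\bibitem{BEYII} P.~Bourgade, L.~Erd\H{o}s and H.-T. Yau. Edge universality of beta ensembles. \emph{Comm. Math. Phys.} 332, 2014.

\bibitem{BH} P.~Bourgade and J.~Huang. Loop equations characterize random matrix statistics. arXiv:2607.07617, 2026.

\bibitem{CJV} K.~Courteaut, K.~Johansson and F.~Viklund. Planar Coulomb gas on a Jordan arc at any temperature. arXiv:2504.19887, 2025.

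\bibitem{Dei} P.~Deift. \emph{Orthogonal Polynomials and Random Matrices: A Riemann--Hilbert Approach}. Courant Lecture Notes 3, 1999.

\bibitem{DKM} P.~Deift, T.~Kriecherbauer and K.~T.-R. McLaughlin. New results on the equilibrium measure for logarithmic potentials in the presence of an external field. \emph{J. Approx. Theory} 95, 1998.

\bibitem{EY} L.~Erd\H{o}s and H.-T. Yau. Gap universality of generalized Wigner and $\beta$-ensembles. \emph{J. Eur. Math. Soc.} 17, 2015.

\bibitem{JoI} K.~Johansson. On Szeg\H{o}'s asymptotic formula for Toeplitz determinants and generalizations. \emph{Bull. Sci. Math.} 112, 1988.

\bibitem{JoII} K.~Johansson. On fluctuations of eigenvalues of random Hermitian matrices. \emph{Duke Math. J.} 91, 1998.

\bibitem{LLW} G.~Lambert, M.~Ledoux and C.~Webb. Quantitative normal approximation of linear statistics of $\beta$-ensembles. \emph{Ann. Probab.} 47, 2019.

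\bibitem{RRV} J.~Ram\'irez, B.~Rider and B.~Vir\'ag. Beta ensembles, stochastic Airy spectrum, and a diffusion. \emph{J. Amer. Math. Soc.} 24, 2011.

\bibitem{ShI} M.~Shcherbina. Fluctuations of linear eigenvalue statistics of $\beta$ matrix models in the multi-cut regime. \emph{J. Stat. Phys.} 151, 2013.

\bibitem{ShII} M.~Shcherbina. Change of variables as a method to study general $\beta$-models: bulk universality. \emph{J. Math. Phys.} 55, 2014. arXiv:1310.7835.

\bibitem{Tao} T.~Tao. The asymptotic distribution of a single eigenvalue gap of a Wigner matrix. \emph{Probab. Theory Related Fields} 157, 2013.

\bibitem{VV} B.~Valk\'o and B.~Vir\'ag. Continuum limits of random matrices and the Brownian carousel. \emph{Invent. Math.} 177, 2009.

\end{thebibliography}

\end{document}
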